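\documentclass[pre,twocolumn]{revtex4}
\usepackage{url}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm,algpseudocode}

\begin{document}

\title{Generating random bit strings with arbitrary probability in iterated-logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a word of $w$ independent bits, each set with a given probability, can be generated exactly with $O(\log^* w)$ operations and $2+o(1)$ random words on average, where $\log^*$ is the iterated logarithm. The hybrid algorithm of Watanabe, Morita, Todo, and Kawashima needs $\Theta(\log w)$ of both. More generally, $n$ words cost $O(n+\log^* w)$ operations and $1+\varepsilon$ fair bits per output bit. The algorithm keeps or erases whole blocks of a sparse random string according to their number of set bits, which reduces $b$ biased bits to $1+\log_2 b$ biased bits. We also prove that the optimal cost of one word is $\Theta(\log w)$ with bitwise operations and sparse corrections, and $\Theta(\log\log w)$ when shifts are allowed as well. The results apply to the multispin coding of directed percolation.
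\end{abstract}

\maketitle

\section{Introduction}

Multispin coding (MSC) stores one binary degree of freedom in each bit of a computer word, so that a single instruction advances many sites of a Monte Carlo simulation~\cite{Friedberg,Creutz}. The deterministic part of an update then takes a constant number of instructions per word. The stochastic part needs a word whose $w$ bits are set independently with a prescribed probability $p$, and standard generators supply such words only for $p=1/2$.

Watanabe, Morita, Todo, and Kawashima treated this problem with a hybrid algorithm and applied it to directed percolation (DP)~\cite{WMTK}. They realize a $k$-digit binary approximation of $p$ with $k$ random words and repair the remaining error one bit at a time. On average this takes at most $7$ random numbers for $w=32$ and $8$ for $w=64$. For general $w$ and $p=1/3$, the approximation error is at least $2^{-k}/3$, so the cost is at least $k+2^{-k}w/3$, and the best choice of $k$ gives $\log_2 w+O(1)$. The same cost results from running $w$ copies of the Knuth--Yao sampler~\cite{KnuthYao} bitwise. Truncation with a sparse correction is also used in the stabilizer simulator Stim~\cite{Gidney}.

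Related problems have since been studied in computer science. Champion, shelat, and Ullman constructed circuits that sample $d$ biased bits with statistical error $2^{-\kappa}$ and $O(\log(\kappa+\log d))$ gates per bit~\cite{CSU}. Evaluated bitwise with polynomially small error, these cost $O(\log\log w)$ operations per word when a batch of words is produced together. Horacsek \textit{et al.}\ gave approximate samplers with nearly optimal randomness and a constant number of probes per output bit~\cite{Horacsek}. Randomness recycling is exact and nearly entropy optimal, but it produces its samples one after another~\cite{Draper}. We are not aware of an earlier exact method that produces one word with $o(\log w)$ standard instructions and tables of polynomial size.

In this paper, we give such a method. It needs $O(\log^* w)$ operations, where $\log^* w$ is the number of times $\log_2$ must be applied to $w$ to reach a value of at most $1$. We also determine the optimal cost for two weaker instruction sets, the first of which covers the hybrid algorithm. Section~\ref{sec:alg} develops the algorithms and states the lower bounds. Section~\ref{sec:dp} applies the result to DP, and Sec.~\ref{sec:summary} discusses its scope. The lower bounds are proved in the Appendix.

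\section{Random bit string generation algorithm}\label{sec:alg}

We assume that the word length $w$ is a power of two and put $\lambda=\log_2 w$. A \textit{coin} of bias $\pi$ is a bit that is set with probability $\pi$, and a \textit{fair bit} has bias $1/2$. Unit cost is charged for the bitwise operations $\land,\lor,\oplus,\lnot$, the logical shifts $\ll,\gg$, addition, subtraction, and multiplication modulo $2^w$, a branch, a memory access, and the drawing of a random word. Fair bits are read consecutively from the random words, so $B$ fair bits require $\lceil B/w\rceil$ draws. The probability $p$ is a ratio of two integers of at most $w$ bits. As in Ref.~\cite{WMTK}, constants depending on $p$ are prepared in advance.

\medskip
\noindent\textit{Main result. For every $\varepsilon>0$ there are constants $C$ and $w_0$ with the following property. For all $w\ge w_0$, all $p$, and all $n\ge1$, one can generate $n$ words of independent coins of bias exactly $p$ with at most $C(n+\log^* w)$ operations and $(1+\varepsilon)nw$ fair bits on average. The algorithm reads a table of $O(\log^* w)$ words, computed from $p$ in $w^{O(1)}$ operations, and keeps nothing from one call to the next.}
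\medskip

The construction has three steps. Section~\ref{sec:thin} reduces a block of coins to exponentially fewer coins. Section~\ref{sec:nest} iterates this reduction inside a word and obtains the bound on the operations. Section~\ref{sec:mix} obtains the bound on the fair bits.

\subsection{Block-Thinning Algorithm}\label{sec:thin}

Let $b=2^m$ with $m\ge1$, and put $s=1/b$. We want a block of $b$ independent coins of bias $\pi$.

We begin with the two-sided correction of Ref.~\cite{WMTK}. Choose an integer $0\le i<b$ with $is\le\pi\le(i+1)s$, and define
\begin{equation}
q_0=\frac{\pi-is}{1-is},\qquad q_1=\frac{(i+1)s-\pi}{(i+1)s}.
\end{equation}
Since $(1-is)q_0+(i+1)sq_1=s$, the smaller of the two is at most $s/(1+s)$. If it is $q_0$, set $(a,q,f)=(is,q_0,0)$. Otherwise set $(a,q,f)=(1-(i+1)s,q_1,1)$. In either case $ba$ is an integer in $[0,b-1]$, $0\le q<s$, and
\begin{equation}
(A\lor Z)\oplus f \label{eq:combine}
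\end{equation}
has bias $\pi$ whenever $A$ and $Z$ are independent coins of biases $a$ and $q$. A coin $A$ is obtained from $m$ fair bits.

The hybrid algorithm places the set bits of $Z$ one by one. We instead draw a block $Y$ of $b$ coins of bias $s$, again from $m$ fair bits each, and make a single decision for the whole block: either $Z=Y$ or $Z=0$. Define
\begin{equation}
\theta=\frac{q(1-q)^{b-1}}{s(1-s)^{b-1}},\qquad
\rho=\frac{q(1-s)}{s(1-q)}. \label{eq:thetarho}
\end{equation}
Both lie in $[0,1]$, because $x(1-x)^{b-1}$ and $x/(1-x)$ increase on $[0,1/b]$. Suppose that $Y$ is kept with probability $\theta\rho^{k-1}$ when it has $k\ge1$ set bits. Then every string $y$ with $k\ge1$ set bits has probability
\begin{equation}
\begin{split}
P(Z=y)&=s^k(1-s)^{b-k}\,\theta\rho^{k-1}\\
&=q^k(1-q)^{b-k}.
\end{split}\label{eq:exact}
\end{equation}
The zero string receives the remaining probability, which must be $(1-q)^b$. Hence the bits of $Z$ are independent and have bias exactly $q$. This is acceptance sampling~\cite{vonNeumann}, except that a rejection yields a valid output and no second trial is needed.

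The decision can be made with coins whose biases do not depend on $Y$. Take independent \textit{auxiliary coins} $c_0,\dots,c_m$ with
\begin{equation}
P(c_j=1)=\rho^{2^j}\ \ (j<m),\qquad P(c_m=1)=\theta. \label{eq:aux}
\end{equation}
The number $k-1$ has $m$ binary digits. We keep $Y$ if $c_m=1$ and if $c_j=1$ for every $j$ at which $k-1$ has the digit $1$. This happens with probability $\theta\rho^{k-1}$, as required.

Thus $2^m$ coins are produced exactly from $2mb$ fair bits and only $m+1$ auxiliary coins. We call this the block-thinning algorithm. For example, take $\pi=0.6447$, the value used for critical DP in Ref.~\cite{WMTK}, and $b=8$. Then $a=5/8$, $q\approx0.0525$, $\theta\approx0.734$, and $\rho\approx0.388$. A block $Y$ with four set bits is kept when $c_3=c_1=c_0=1$.

\subsection{Nested-Field Algorithm}\label{sec:nest}

Because the auxiliary coins are few, each of them can be given a wide part of a word. A wide part can hold a large count, which in turn permits a much larger block at the next step. Fields that widen exponentially were used by Petersen to count the set bits of a word in $O(\log^* w)$ steps~\cite{Petersen}, and we borrow that device.

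Let $\sigma\le R\le w$ be powers of two. Divide a bit string into \textit{rows} of $R$ bits, and each row into \textit{fields} of $\sigma$ bits, numbered $\tau=0,\dots,R/\sigma-1$. The string is a \textit{$(\sigma,R)$-array} if the lowest bits of its fields are independent coins, the bias $\pi_\tau$ of each coin depends only on $\tau$, and all other bits are zero. Operations on strings are performed word by word, and bits beyond the end of a string are masked off.

Consider such an array of length $M$. Choose $b=2^m$ so that
\begin{equation}
\max(2m,\,m+2)\le\sigma,\quad 2R\le b,\quad bR\le w, \label{eq:cond}
\end{equation}
and suppose that $2bR$ divides $M$. We divide the array into \textit{groups} of $b$ consecutive rows. The $b$ fields of a group with the same $\tau$ form a block, to which we apply block thinning with parameters $a_\tau,f_\tau,\theta_\tau,\rho_\tau$.

The auxiliary coins are supplied by a $(\sigma',R')$-array of length $M'$, where
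\begin{equation}
\sigma'=b/2,\qquad R'=bR,\qquad M'=M/2. \label{eq:rec}
\end{equation}
Each of its rows has $2R$ fields. We write their numbers as $hR+y$, with $h\in\{0,1\}$, $y=\tau\sigma+j$, and $0\le j<\sigma$. Field $hR+y$ holds the coin $c_j$ of Eq.~(\ref{eq:aux}) for the bias $\pi_\tau$ if $j\le m$, and a coin of bias $0$ otherwise. The $i$th row serves the $i$th group in the lower half of the original array through $h=0$, and the $i$th group in the upper half through $h=1$.

We use the following constants. The word $I$ marks the lowest bit of each field, and $H=I\ll(\sigma-1)$. The word $Q$ marks all bits in the first row of each group, and $J=I\land Q$. The words $D$ and $F$ contain $ba_\tau$ and $f_\tau$ in each field $\tau$. The word $S_h$ marks, for every $y$, the bit at offset $y$ within field $hR+y$ of each row of the auxiliary array. Finally, $E=\sum_{i=0}^{b-1}2^{iR}$. Two standard word-parallel operations~\cite{Knuth4A} are
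\begin{align}
\mathrm{Less}(U,V)&=\bigl(\lnot((U\lor H)-V)\land H\bigr)\gg(\sigma-1),\\
\mathrm{Sum}(U)&=\bigl((U\cdot E)\gg(b-1)R\bigr)\land Q.
\end{align}
If all field values are below $2^{\sigma-1}$, the subtraction never borrows across fields. In that case $\mathrm{Less}$ returns $1$ in the fields where $U<V$ and $0$ in the others. Multiplication by $E$ adds to each row the $b-1$ rows below it in the word. If no field overflows, $\mathrm{Sum}$ therefore writes the fieldwise sum of each group into the first row of that group.

\begin{algorithm}
\begin{algorithmic}[1]
\State $G\leftarrow$ auxiliary $(\sigma',R')$-array of length $M/2$
\State $G\leftarrow(G\ll\sigma')-G$
\State $c\leftarrow\mathrm{Sum}(G\land S_0)$ followed by $\mathrm{Sum}(G\land S_1)$
\State $X\leftarrow M$ fair bits
\State $A\leftarrow\mathrm{Less}(X\land(b-1)I,\ D)$
\State $Y\leftarrow\mathrm{Less}((X\gg m)\land(b-1)I,\ I)$
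\State $K\leftarrow(\mathrm{Sum}(Y)+(b-1)J)\land(b-1)J$
\State $V\leftarrow\mathrm{Less}((K\lor bJ)\land\lnot c,\ I)\land J$
\State $Z\leftarrow Y\land(V\cdot E)$
\State \Return $(A\lor Z)\oplus F$
\end{algorithmic}
\caption{One Level of the Nested-Field Algorithm}
\label{alg:level}
\end{algorithm}

Algorithm~\ref{alg:level} thins all blocks simultaneously, as we now verify. Line 2 fills each auxiliary field with copies of its coin. Since $R$ divides $\sigma'$, the mask $S_h$ leaves the coin $hR+y$ at a position congruent to $y$ modulo $R$. This mask has one bit in each residue class in any $b$ consecutive rows of length $R$, so no carry occurs in line 3. After that line, bit $j$ of field $\tau$ in the first row of each group holds the coin $c_j$ of the corresponding block.

Lines 5 and 6 use disjoint sets of $m$ fair bits in each field and give coins of biases $a_\tau$ and $1/b$. In line 7 the counts $k$ are at most $b$, and $k+b-1<2^\sigma$, so no field overflows. The result is $k-1$ whenever $k\ge1$. Its value for $k=0$ is irrelevant, because the block of $Y$ is then zero. In line 8, the field of $(K\lor bJ)\land\lnot c$ is below $2^{m+1}\le2^{\sigma-1}$, and it vanishes exactly when all required auxiliary coins are set. Line 9 copies this decision to the $b$ rows of the group, and line 10 is Eq.~(\ref{eq:combine}).

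Different blocks use disjoint fair bits and disjoint auxiliary coins. By Eq.~(\ref{eq:exact}), the result is the desired array. Apart from line 1, the cost is $O(M/w+1)$ operations and $M$ fair bits.

To generate $N$ coins of bias $p$, we start from $\sigma_0=R_0=16$ and $M_0=16N$, with all biases equal to $p$. At level $\ell$ we take $m=\sigma_\ell/2$. Equation~(\ref{eq:rec}) becomes
\begin{equation}
\sigma_{\ell+1}=2^{\sigma_\ell/2-1},\qquad R_{\ell+1}=2\sigma_{\ell+1}R_\ell,
\end{equation}
so the field widths are $16,\,128,\,2^{63},\dots$. We have
\begin{equation}
R_\ell\le\sigma_\ell^2,\qquad 2R_\ell\le\sigma_{\ell+1}. \label{eq:inv}
\end{equation}
Both are immediate for $\ell=0$. The second inequality at level $\ell$ implies the first at level $\ell+1$. For $\ell\ge1$ the first implies the second, since $2\sigma^2\le2^{\sigma/2-1}$ for $\sigma\ge128$.

Let $\ell^*$ be the first level with $\sigma_{\ell^*}\ge\lambda^2$. Since $\sigma_{\ell+1}/4\ge2^{\sigma_\ell/4}$, we have $\ell^*\le\log^* w$. If $\sigma_{\ell^*}$ exceeds the smallest power of two that is at least $\lambda^4$, we lower the last value of $m$ so that it equals this power. Because $R_{\ell^*-1}\le\sigma_{\ell^*-1}^2<\lambda^4$, the condition $2R\le b$ survives, and
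\begin{equation}
\lambda^2\le\sigma_{\ell^*}<2\lambda^4,\qquad R_{\ell^*}<4\lambda^8.
\end{equation}
Thus $d=2^{\ell^*}R_{\ell^*}$ is a power of two bounded by $\lambda^{O(1)}$. For large $w$ and any multiple $N$ of $d$, Eq.~(\ref{eq:cond}) and the divisibility of $M$ hold at every level.

At level $\ell^*$ we compare directly. Write $\sigma=\sigma_{\ell^*}$, fill each field of $U$ with $\sigma-1$ fair bits, and let the fields of $D$ be
\begin{equation}
D_\tau=\min\bigl(\lfloor2^{\sigma-1}\pi_\tau\rfloor,\ 2^{\sigma-1}-1\bigr).
\end{equation}
We return $\mathrm{Less}(U,D)$, except in \textit{tied} fields, where $U$ and $D$ agree. Ties are detected by testing whether $\mathrm{Less}(U,D)\lor\mathrm{Less}(D,U)$ equals $I$. A tied field receives a coin of bias $2^{\sigma-1}\pi_\tau-D_\tau$, which is generated by comparing fresh fair bits with the binary digits of this number. The resulting bias is exactly $\pi_\tau$, and a tie consumes two further fair bits on average.

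To resolve a tie, we recompute $\pi_\tau$ from $p$ in rational arithmetic. If a bias has a denominator of at most $B$ bits, with $B\ge2m$, then Eq.~(\ref{eq:thetarho}) shows that the denominators of its auxiliary biases have at most $b(B+2m)\le2bB$ bits. The product of $2b$ over all levels is less than $d$. Hence, if $p$ has $O(w)$ bits, all biases have $O(wd)$ bits. The table of constants, which has $O(1)$ words per level, is therefore computed in $w^{O(1)}$ operations, and a tie costs $w^{O(1)}$ operations on average. There are at most $N$ fields, each tied with probability at most $2^{1-\lambda^2}$. Ties thus contribute $o(N/w)$ to the expected numbers of operations and fair bits.

Finally, we cut the array of level $0$ into $16$ pieces of length $N$, shift the $i$th piece left by $i$ bits for $i=0,\dots,15$, and combine the pieces with $\lor$. This gives a string of $N$ independent coins of bias $p$. We call the whole procedure the nested-field algorithm. Its expected number of operations is
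\begin{equation}
\sum_{\ell=0}^{\ell^*}O\!\left(\frac{16N}{2^\ell w}+1\right)=O\!\left(\frac Nw+\log^* w\right), \label{eq:cost}
\end{equation}
and it uses fewer than $32N$ fair bits apart from ties.

\subsection{Geometric-Mixture Algorithm}\label{sec:mix}

We now replace the factor $32$ by $1+\varepsilon$, using a variant of the binary decomposition of Knuth and Yao~\cite{KnuthYao}. Call a distribution on $b$-bit strings \textit{simple} if all its probabilities are multiples of $2^{-b}$. A simple distribution is the law of a function of $b$ fair bits.

Let $\nu$ be any distribution on $b$-bit strings. Since
\begin{equation}
\sum_y\lfloor2^{b+1}\nu(y)\rfloor\ge2^{b+1}-2^b=2^b,
\end{equation}
there is a simple distribution $\nu_1\le2\nu$. Then $2\nu-\nu_1$ is again a distribution, and repeating the step gives
\begin{equation}
\nu=\sum_{g\ge1}2^{-g}\nu_g,\qquad \nu_g\ \text{simple}. \label{eq:mix}
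\end{equation}
If the probabilities of $\nu$ are multiples of $2^{-r}$ with $r>b$, those of $2\nu-\nu_1$ are multiples of $2^{-(r-1)}$. If $\nu$ is simple, so is $2\nu-\nu_1$.

Fix a constant $m$, independent of $w$, and let $b=2^m$. We apply the decomposition to the output law of block thinning, conditioned on the values of $c_0,\dots,c_m$. This law comes from $2mb\le b^2$ fair bits. The remainder after $b^2$ steps is therefore a simple distribution $\nu_*$, and
\begin{equation}
\nu=\sum_{g=1}^{b^2}2^{-g}\nu_g+2^{-b^2}\nu_*. \label{eq:finite}
\end{equation}
One coin of bias $2^{-b^2}$ selects the last term. Otherwise we let $g-1=\sum_{j=0}^{2m-1}2^je_j$, where the $e_j$ are independent coins of bias $1/(1+2^{2^j})$. The probability of each $1\le g\le b^2$ is then proportional to $2^{-g}$, as required. This is the known independence of the digits of a geometric variable, used for example in Ref.~\cite{Dwork}.

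The weights in Eq.~(\ref{eq:finite}) do not depend on $c_0,\dots,c_m$. Consequently, a block of $b$ independent coins of bias $p$ is a Boolean function $\Phi$ of $b$ fair bits and $3m+2$ independent coins of known biases. The function depends on $p$ only through $(a,f)$, and it has a circuit whose size is bounded in terms of $m$.

For $N=nw$, we draw $b$ fair strings of length $N/b$. We generate $3m+2$ strings of coins of the same length by the nested-field algorithm. This is allowed because their biases have $O(w)$ bits and $d$ divides $w/b$ for large $w$. We evaluate $\Phi$ bitwise and concatenate its $b$ output strings. We call this the geometric-mixture algorithm. By Eq.~(\ref{eq:cost}) it takes $O(n+\log^* w)$ operations, and its expected number of fair bits is at most
\begin{equation}
nw\left[1+\frac{32(3m+2)}{2^m}\right]+o(n).
\end{equation}
Choosing $m$ so that the fraction is smaller than $\varepsilon$ proves the main result.

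For $n=1$ and $\varepsilon\le1$, two random words suffice unless a tie occurs, so the expected number of draws is $2+o(1)$. The factor $1+\varepsilon$ cannot be lowered below $1$ uniformly in $p$, since the output has entropy $nw$ at $p=1/2$.

For $w=32$ and $64$, two random words can be reached by using Eq.~(\ref{eq:mix}) directly, with $\nu$ the law of eight coins of bias $p$. Each $\nu_g$ is a table of $256$ bytes, and tables for large $g$ are computed on demand. The bytes of one random word give the $w/8$ table indices. The gaps between the set bits of a second word give the values of $g$. More words are needed only if the second has fewer than $w/8$ set bits, which has probability $5489/2^{32}$ for $w=32$ and less than $10^{-10}$ for $w=64$. The average is below $2.00001$ random words in both cases, compared with the bounds $7$ and $8$ of Ref.~\cite{WMTK}. This variant is a table method of a classical kind~\cite{Marsaglia,KnuthYao}, and its running time is linear in $w$.

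\subsection{Shift-Only Algorithm}\label{sec:shift}

If arithmetic instructions are not available, we use block thinning with $b=8$ at every level. The arrays now have a common length $N\le w$, with $\sigma_\ell=2^\ell$ and $R_\ell=2\cdot8^\ell$.

At a level with parameters $(\sigma,R)$, a block consists of the positions $x,x+R,\dots,x+7R$, where $x$ is a multiple of $\sigma$ in the first row of a group. We place its auxiliary coin $c_j$, for $j=0,\dots,3$, at
\begin{equation}
\begin{cases}
x+jR & \text{if $x/\sigma$ is even},\\
x-\sigma+(j+4)R & \text{if $x/\sigma$ is odd}.
\end{cases}
\end{equation}
Since $2\sigma$ divides $R$, these positions run once through the multiples of $2\sigma$. The auxiliary coins thus form a $(2\sigma,8R)$-array, as the next level requires. A constant number of shifts and masks brings each input of a block, including the bits of $a$ and $f$, to position $x$ of a separate word. A fixed Boolean circuit then performs the thinning, and eight shifts put the outputs in place. One level costs $O(1)$ operations.

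Each coin uses six fair bits. Level $0$ takes six fair strings of length $N$. Six more serve all other levels, with level $\ell\ge1$ reading the positions congruent to $2^{\ell-1}$ modulo $2^\ell$. These sets of positions are disjoint.

We stop at $\ell^*=\lceil2\log_2\lambda\rceil$, where $\sigma_{\ell^*}\ge\lambda^2$ and $R_{\ell^*}<16\lambda^6$, and compare directly as before. The subtraction in $\mathrm{Less}$ is simulated by carry look-ahead~\cite{Kogge} in $O(\log\sigma_{\ell^*})$ shifts and bitwise operations. The biases have $O(16^{\ell^*}w)=w^{O(1)}$ bits, so ties are again negligible, even when their arithmetic is done bit by bit.

For any multiple $N\le w$ of $R_{\ell^*}$, this gives $N$ coins in $O(\log\log w)$ expected operations, from at most $13N$ fair bits apart from ties. The construction of Sec.~\ref{sec:mix} uses no arithmetic on its strings, so it again lowers the number of fair bits for one word to $(1+\varepsilon)w$.

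\subsection{Lower Bounds}\label{sec:lower}

Consider an algorithm that builds a list of words and returns the last one. Each step appends one of the following:
\begin{enumerate}
\item a fresh random word;
\item one of at most $w^\gamma$ precomputed constants, where $\gamma$ is fixed;
\item a bitwise function of two earlier words;
\item a shift or rotation of an earlier word.
\end{enumerate}
The choice of the next step and the decision to stop are free of charge. They may depend arbitrarily on all earlier words and on additional randomness. The algorithms of Ref.~\cite{WMTK} need only the first three kinds of step, since the words $1\ll j$ can be treated as constants and the scalar draws as free decisions. The shift-only algorithm uses all four.

In the Appendix we prove that, for $p=1/3$ and large $w$, the number $T$ of steps needed for one word satisfies
\begin{align}
\mathbb{E}[T]&\ge\lfloor\tfrac12\lambda-2\log_2\lambda\rfloor &&\text{without shifts},\label{eq:lb1}\\
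\mathbb{E}[T]&\ge\lfloor\log_2\lambda\rfloor-2 &&\text{with shifts}.\label{eq:lb2}
\end{align}
Therefore no other combination of bitwise operations and single-bit corrections improves the order $\log w$ of the hybrid algorithm. The shift-only algorithm is also optimal in its class up to a constant factor. The nested-field algorithm falls below both bounds by using arithmetic on the words.

\section{Application to Directed Percolation}\label{sec:dp}

In one-dimensional bond DP, an active site activates each of its two neighbors at the next time independently with probability $p$. Let the word $s_k^t$ hold the $k$th set of $w$ consecutive sites at time $t$. The MSC update of Ref.~\cite{WMTK} can be written as
\begin{equation}
\begin{split}
s_k^{t+1}={}&(s_k^t\land u_k)\lor\bigl((s_k^t\land v_k)\ll1\bigr)\\
&\lor\bigl((s_{k-1}^t\land v_{k-1})\gg(w-1)\bigr),
\end{split}
\end{equation}
where $u_k$ and $v_k$ are fresh words of coins of bias $p$.

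If the active region spans $n$ words, one call of the geometric-mixture algorithm supplies all $2n$ random words of bonds for the time step. The bonds are exactly independent, so the simulated process is exactly bond DP. A time step costs $O(n+\log^* w)$ operations and $1+\varepsilon$ fair bits per bond on average. Since the generator has no buffer, $n$ may change freely between steps, as it does in cluster growth from a seed.

For $L\ge w\log^* w$ sites, a time step therefore costs $O(L/w)$ operations, the same order as reading the configuration. With the hybrid algorithm the cost is $\Theta((L/w)\log w)$ for any fixed rational $p$ that is not dyadic, including $p=0.6447$.

\section{Summary and Discussion}\label{sec:summary}

We have reduced the expected cost of one exact word of biased bits from $\Theta(\log w)$ to $O(\log^* w)$ operations, and from $\Theta(\log w)$ to $2+o(1)$ random words. The cost per word is constant once $\log^* w$ words are requested together. The main ingredient is Eq.~(\ref{eq:exact}), by which a single decision corrects the distribution of an entire sparse block. For algorithms without arithmetic, the optimal cost of one word is $\Theta(\log w)$ without shifts and $\Theta(\log\log w)$ with shifts.

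The bounds on the number of operations are asymptotic. The threshold $w_0$ is far above current word lengths, and the circuit $\Phi$ can be very large. We have not run benchmarks, and we claim no gain in running time at $w=32$ or $64$. For those lengths we have shown only the smaller number of random words obtained at the end of Sec.~\ref{sec:mix}.

We do not know whether a single word can be generated in $O(1)$ operations when multiplication is available. It also remains open whether, at the same speed, the number of fair bits per output bit can be brought close to the entropy of a coin of bias $p$ for every $p$.

\section*{Appendix}

In this appendix we prove Eqs.~(\ref{eq:lb1}) and (\ref{eq:lb2}). The starting point, familiar from the complexity of sampling~\cite{Viola,Kane}, is that a function of a few fair bits cannot have a bias close to $1/3$. The additional task is to control the free decisions.

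We use the bounded differences inequality~\cite{McDiarmid}. Suppose that a function of $r$ independent variables changes by at most $\kappa$ when one variable is changed. Then it deviates from its mean by at least $u$ in a given direction with probability at most $\exp[-2u^2/(r\kappa^2)]$.

Let $t$ be the right-hand side of the bound to be proved, and let $y$ be the output of the algorithm. Draw the first $t$ random words in advance and denote them by $X$. The \textit{trace} of a run is the list of its steps, including the choices of operands, constants, and shift amounts. Each of the first $t$ steps has $w^{O(1)}$ possibilities and $t\le\lambda$. Hence there are at most $\exp[O(\lambda^2)]$ traces of length at most $t$. Each such trace $z$ defines a function $\phi_z$, and $y=\phi_z(X)$ whenever the run has trace $z$.

Fix $z$, and consider $\phi_z(X)$ for uniform $X$, without conditioning on the trace. Each output bit depends on at most $\delta$ bits of $X$, and each bit of $X$ affects at most $\kappa$ output bits, where
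\begin{equation}
(\delta,\kappa)=
\begin{cases}
(t,1)&\text{without shifts},\\
(2^t,2^t)&\text{with shifts}.
\end{cases}
\end{equation}
In the first case, position $i$ of every word depends only on position $i$ of the random words. In the second case, each step at most doubles the largest value of either count over the words in the list.

The probability $\mu_i$ that bit $i$ of $\phi_z(X)$ is set is thus a multiple of $2^{-\delta}$, so
\begin{equation}
|\mu_i-1/3|\ge\Delta=2^{-\delta}/3.
\end{equation}
For a word $v$, define
\begin{equation}
W_z(v)=\sum_{i=0}^{w-1}\mathrm{sgn}(\mu_i-1/3)\,(v_i-1/3).
\end{equation}
The bits of $y$ are independent with bias $1/3$, so $W_z(y)$ has mean zero and
\begin{equation}
P\bigl(W_z(y)\ge w\Delta/2\bigr)\le e^{-w\Delta^2/2}. \label{eq:ev1}
\end{equation}
On the other hand, $W_z(\phi_z(X))$ has mean at least $w\Delta$. It is a function of $tw$ fair bits with differences at most $\kappa$, so
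\begin{equation}
P\bigl(W_z(\phi_z(X))<w\Delta/2\bigr)\le e^{-w\Delta^2/(2t\kappa^2)}. \label{eq:ev2}
\end{equation}

If the run has trace $z$, then $y=\phi_z(X)$, and one of the events in Eqs.~(\ref{eq:ev1}) and (\ref{eq:ev2}) occurs. Summing over $z$, we obtain
\begin{equation}
P(T\le t)\le2\exp\left[O(\lambda^2)-\frac{w\Delta^2}{2t\kappa^2}\right].
\end{equation}
Without shifts, $w\Delta^2\ge\lambda^4/9$ and $2t\le\lambda$, so the fraction is at least $\lambda^3/9$. With shifts, $\delta=\kappa\le\lambda/4$, so $w\Delta^2\ge\sqrt w/9$ and the fraction is at least $\sqrt w/\lambda^3$. In both cases $P(T\le t)\le1/w$ for large $w$. Therefore $\mathbb{E}[T]\ge(t+1)(1-1/w)\ge t$, which proves both bounds.

\end{document}
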